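\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gr}{gr}
\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\kfr}{\mathfrak k}
\newcommand{\pfr}{\mathfrak p}
\newcommand{\qfr}{\mathfrak q}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\mot}{\mathrm{mot}}
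\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}

\title[Beilinson's regulator for spin motives]{Beilinson's regulator for the
spin motives of \texorpdfstring{$\mathrm{PGSp}_6$}{PGSp6}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\pi$ be a tempered cuspidal representation of $\mathrm{PGSp}_6$ over $\Q$
whose real component is a discrete series of Hodge type $(3,3)$, of any weight.
Assume that no $\pi_p$ is a non-generic supercuspidal representation.
At every integer where the gamma factor of the spin $L$-function has a simple
pole, we prove that some Eisenstein class in the motivic cohomology of the
Siegel sixfold has nonzero regulator against $\pi$. At $s=0$ we require the
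$L$-function to be finite and nonzero at $s=1$. For trivial coefficients this
solves the non-vanishing problem left open by Burgos Gil, Cauchi, Lemma and
Rodrigues Jacinto. The main step is a test vector theorem for
$\SL_2(\R)^3\subset\Sp_6(\R)$. We read it off from a linear section of the
graded module of the discrete series, using the filtered Nakayama lemma.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is Beilinson's regulator for the rank eight motives
in the cohomology of Siegel sixfolds, and the motivic classes that come from
the subgroups
\[
 H=\{(h_1,h_2)\in\GL_2\times\mathrm{Res}_{F/\Q}\GL_2:\det h_1=\det h_2\}
   \subset G=\mathrm{GSp}_6 .
\]
Here $F$ is an \'etale quadratic $\Q$-algebra. We call $F$ \emph{real} if
$F\otimes\R=\R\times\R$. In that case $H$ defines a Shimura threefold inside
the Siegel sixfold.

Let $W$ be the irreducible representation of $\Sp_6$ of highest weight
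$(\lambda_1,\lambda_2,\lambda_3)$, and put
\[
 n=\lambda_1+\lambda_2+\lambda_3,\qquad
 \kappa=\lambda_2+\lambda_3-\lambda_1,\qquad m=\lambda_2-\lambda_3 .
\]
We assume that $n$ is even. Throughout, $\pi=\pi_\infty\otimes\pi_f$ is a
cuspidal automorphic representation of $G(\A)$ with trivial central character,
and $\pi_\infty$ is the discrete series of Hodge type $(3,3)$ with the
infinitesimal character of $W$. Let $X$ be the $n$-th fibre power of the
universal abelian scheme over the Siegel sixfold. The spin motive of $\pi$ is
a piece of $H^{n+6}(X)$. In the automorphic normalization its gamma factor is
$\prod_{i=0}^3\Gamma_\C(s+w_i)$, where
\[
 2w_0=|\kappa|,\quad 2w_1=\lambda_1-\lambda_2+\lambda_3+2,\quad
 2w_2=\lambda_1+\lambda_2-\lambda_3+4,\quad 2w_3=n+6 .
\]
It has a simple pole at $s=-j$ exactly for the integers $j$ in the nonempty
range
\begin{equation}\label{eq:range}
                         w_0\leq j<w_1 .
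\end{equation}
For such $j$, Beilinson's conjectures \cite{Be1} predict a class in
\[
 H^{n+7}_{\mot}(X,\Q(t)),\qquad t=\tfrac n2+4+j,
\]
whose regulator $r_\cD$ has a nonzero $\pi$-component. The one exception is
$j=0$ when $L(s,\pi,\Spin)$ has a pole at $s=1$; then an algebraic cycle is
predicted instead. The $\pi$-component is detected by pairing with
differential forms $\omega(\Psi_f)$ attached to vectors $\Psi_f\in\pi_f$.

For trivial $W$, so that $j=0$, Burgos Gil, Cauchi, Lemma and Rodrigues Jacinto
\cite{BCLR} constructed candidate classes and expressed their regulators by the
Rankin--Selberg integral of Pollack and Shah \cite{PS}. Whether these regulators
are nonzero was left open \cite[Remark~1.6]{BCLR}. The archimedean integral is
known to be nonzero on some vector \cite{GG}, but the regulator uses a
prescribed vector in the minimal $K$-type. The integral has not been evaluated
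on that vector. It unfolds to a non-unique model, and $H$ is not spherical in
$G$, so the usual multiplicity one arguments are not available.

We do not evaluate the integral. We use the method by which Savin \cite{Sa}
finds generators of theta lifts of compact types. One divides the graded module
of a representation by the noncompact directions of a subgroup, and computes
this linear section, nilpotents included. By the filtered Nakayama lemma, every
nonzero quotient of the representation must meet the types that survive. In
\cite{Sa} the graded module is the Pl\"ucker ring of $\mathrm{Gr}(4,8)$. For the
discrete series it is a piece of a ring with four quadratic relations. In the
weight that matters here, nothing survives above the minimal $K$-type.

Let $L^\Sigma$ denote the Euler product over the primes outside a large finite
set $\Sigma$.

\begin{theorem}[Non-vanishing of the regulator]\label{thm:main}
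Assume that $\pi$ is tempered at all places and that no $\pi_p$ is a
non-generic supercuspidal representation. Let $j$ satisfy \eqref{eq:range}.
If $j=0$, assume that $L^\Sigma(s,\pi,\Spin)$ is holomorphic and nonzero at
$s=1$.
\begin{enumerate}
\item $\pi$ has a nonzero Fourier coefficient of type $(4,2)$, and every such
coefficient is attached to a real $F$.
\item At some level there are $\Psi_f\in\pi_f$ and a class
$\xi\in H^{n+7}_{\mot}(X,\Q(t))$, pushed forward from an Eisenstein class on the
threefold of $H$, such that
\[
                \langle r_\cD(\xi),\omega(\Psi_f)\rangle\neq0 .
\]
\item Suppose that some $\pi_p$ is a twist of the Steinberg representation.
In the limit over all levels, $\pi_f$ has multiplicity one in the $W$-part of
$H^{n+7}_\cD(X_{/\R},\R(t))\otimes\C$, and the complexified regulator maps onto
this summand.
\end{enumerate}
\end{theorem}

The condition on supercuspidal components is used only to produce the Fourier
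coefficient, and can be replaced by the existence of that coefficient. It is
automatic at unramified primes. Part~(3) is the surjectivity assertion in
Beilinson's conjecture. We do not prove that $\xi$ is integral or that the
regulator is injective, and we do not compare the regulator with Deligne's
rational structure. Part~(3) and the case $j=0$ depend on Arthur's
classification, through \cite{KS} and \cite{GS}.

The archimedean input is the following. The restriction of $\pi_\infty$ to
$\Sp_6(\R)$ is a sum $D\oplus\overline D$. Let $\tau$ be the minimal $K$-type of
$D$, and let $\tau_\kappa\subset\tau$ be the space of weight $(\kappa,0,0)$ for
the maximal compact subgroup of $\SL_2(\R)^3$.

\begin{theorem}[Test vectors]\label{thm:test}
Let $I$ be an $(\mathfrak{sl}_2,\mathrm{SO}(2))$-module with infinitesimal
character, generated by a vector $f$ of weight $-\kappa$. Let $\SL_2(\R)^3$ act
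on $I$ through its first factor. If $B$ is a nonzero invariant bilinear form on
$D\times I$, then $B(\tau_\kappa,f)\neq0$. The space of such forms has dimension
at most $m+1$.
\end{theorem}

Section~\ref{sec:graded} presents the graded module of $D$ by generators and
relations, using vector bundles on $\PP^2$.

Section~\ref{sec:sections} computes two linear sections of this module. The
first proves Theorem~\ref{thm:test}. The second rules out imaginary $F$.

Section~\ref{sec:vector} shows that the vectors which occur in the regulator
fill out $\tau_\kappa$, as the branching map for the coefficients varies.

Section~\ref{sec:integral} obtains a nonzero invariant form from the integral
of Pollack and Shah, and proves part~(1) of Theorem~\ref{thm:main}.

Section~\ref{sec:regulator} extends the regulator formula of \cite{BCLR} to all
weights, and proves parts~(2) and~(3).

The construction of the classes follows Beilinson \cite{Be2}, Kings \cite{Ki}
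and Lemma \cite{Le}. For $\mathrm{GSp}_6$ with coefficients it is due to Cauchi
and Rodrigues Jacinto \cite{CR}, who showed that the \'etale realizations form
norm-compatible systems. The case of a pole at $s=1$ is studied in \cite{CLR}
and is not treated here. The presentation in Section~\ref{sec:graded} is an
explicit form of the description of discrete series by Schmid's operators
\cite{HP}. Graded modules were used to prove finiteness of restrictions by
Yamashita \cite{Ya}. The transversality argument of Section~\ref{sec:vector} is
in the spirit of Sun \cite{Su}, who constructs functionals that are nonzero on
the bottom layer. Here we need to control all functionals.

\section{The discrete series and its graded module}\label{sec:graded}

We fix notation for $D$ and bound its graded module by an explicit one.
All Lie algebras are complexified.

\subsection{The Cartan decomposition}

Let $V=\C^3$, with basis $e_1,e_2,e_3$, and let $K=\mathrm U(V)$ be a maximal
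compact subgroup of $\Sp_6(\R)$. Then
\[
 \g=\mathfrak{sp}_6=\kfr\oplus\pfr,\qquad \pfr=\Sym^2V\oplus\Sym^2V^* .
\]
For real $F$ the derived group of $H(\R)$ is $\SL_2(\R)^3$. We arrange that it
meets $K$ in the diagonal torus $T$, with characters
$\epsilon_1,\epsilon_2,\epsilon_3$. Its Lie algebra is
$\h=\mathfrak t\oplus\pfr_H$, where $\pfr_H$ has the basis
\[
              P_i^+=e_i^2,\qquad P_i^-=(e_i^*)^2\qquad(i=1,2,3).
\]
The index $i=1$ corresponds to $h_1$.

Let $D$ be the discrete series with Harish--Chandra parameter
$(\lambda_2+2,\lambda_3+1,-\lambda_1-3)$. An element of $G(\R)$ of negative
similitude interchanges $D$ and $\overline D$. The minimal type $\tau$ has
highest weight
\[
              (a,b,-c)=(\lambda_2+2,\lambda_3+2,-\lambda_1-4).
\]
Put $d=b+c$. We have $m=a-b$, $\kappa=a+b-c$, and
\begin{equation}\label{eq:numerics}
          b\geq2,\qquad b-\kappa\geq2,\qquad d\geq6,\qquad m<c .
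\end{equation}
By \cite[Theorem~9.20]{Kn}, the highest weight of every $K$-type of $D$ is
$(a,b,-c)$ plus a sum of roots from the list
\begin{equation}\label{eq:roots}
 \epsilon_i+\epsilon_l\quad(i,l\leq2),\qquad
 -\epsilon_i-\epsilon_3\quad(i\leq3).
\end{equation}
The linear form $\ell(\mu)=\mu_1+\mu_2-2\mu_3$ is positive on these roots.
Filter $D$ by $D_r=U_r(\g)\tau$. Then $\gr D$ is a $K$-equivariant
$\Sym(\pfr)$-module generated by $\tau$.

\subsection{Bundles on the projective plane}

Let $\PP$ be the plane of lines $L\subset V$, with quotient bundle
$\cQ=(V\otimes\cO)/\cO(-1)$. For $\mu_1\geq\mu_2$ put
\[
 \cV_\mu=\Sym^{\mu_1-\mu_2}\cQ\otimes(\det\cQ)^{\mu_2}\otimes\cO(-\mu_3).
\]
If $\mu_2\geq\mu_3$, Bott's theorem says that $\cV_\mu$ is acyclic and that its
sections form the $K$-type of highest weight $\mu$. Otherwise it has no
sections. In particular
\[
 \tau=H^0(\cL),\qquad
 \cL=\cV_{(a,b,-c)}=\Sym^m\cQ\otimes\cO(d)\otimes(\det V)^b .
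\]

Each line $L$ determines a parabolic subalgebra $\qfr_L\subset\g$. Its
intersection with $\kfr$ is the stabilizer of $L$, and its intersection with
$\pfr$ is $L\cdot V\oplus\Sym^2L^\perp$. For $L=\C e_3$ the nilradical consists
of the roots on which $\ell$ is negative. The spaces $\qfr_L\cap\pfr$ form a
subbundle $\cR\subset\pfr\otimes\cO$ with quotient $\cN$, where
\[
 \cR=V(-1)\oplus\Sym^2\cQ^*,\qquad \cN=\Sym^2\cQ\oplus V^*(1).
\]

\subsection{Generators and relations}

Let $x=(x_i)$ and $y=(y_i)$ be the standard bases of two copies of $V^*$, and
let $u=(u_i)$ be the standard basis of $V$. Let $z=(z_{il})$ be the symmetric
matrix of the elements $e_ie_l\in\Sym^2V$. Put
\[
                 \mathcal A=\C[x,y,u,z]/(u\cdot x,\ zx).
\]
Let $\cM$ be the part of $\mathcal A$ with
\begin{equation}\label{eq:degrees}
                 \deg_u=m,\qquad \deg_x-\deg_y=d,
\end{equation}
twisted by $(\det V)^b$ and graded by $\deg_y+\deg_z$. It is a
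$\Sym(\pfr)$-module, on which $e_ie_l$ acts by $z_{il}$ and $e_i^*e_l^*$ acts by
$x_iy_l+x_ly_i$.

\begin{proposition}[The graded module]\label{prop:graded}
We have $\cM=H^0(\cL\otimes\Sym\cN)$ and $\cM_0=\tau$. The identity of $\tau$
extends to a surjection $\cM\to\gr D$ of $K$-equivariant $\Sym(\pfr)$-modules.
\end{proposition}

\begin{proof}
We use Koszul complexes, as in \cite{We}. First,
\begin{equation}\label{eq:sections}
 H^0(\cL\otimes\Sym\cN)=\bigoplus_{q,r\geq0}
 H^0\bigl(\cL\otimes\Sym^r(\Sym^2\cQ)\otimes\cO(q)\bigr)\otimes\Sym^qV^* .
\end{equation}
The bundle $\cQ\oplus\Sym^2\cQ$ is the quotient of the trivial bundle
$V\oplus\Sym^2V$ by $\cO(-1)^{4}$, embedded by $u\cdot x$ and the three entries
of $zx$. After twisting by $\cO(d+q)$, the terms of the resulting Koszul complex
are sums of bundles $\cO(d+q-i)$ with $i\leq4$. They are acyclic, so taking
sections identifies \eqref{eq:sections} with $\cM$.

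Next, resolve $\cL\otimes\Sym\cN$ by the bundles
$\Sym(\pfr)\otimes\Lambda^i\cR\otimes\cL$. Each $\Lambda^i\cR\otimes\cL$ is a sum
of bundles $\cV_\mu$, tensored with vector spaces, with $\mu_2\geq b-3$ and
$\mu_3\leq3-c$. Since $d\geq6$, they are acyclic. Hence
\[
 \Sym(\pfr)\otimes H^0(\cR\otimes\cL)\longrightarrow
 \Sym(\pfr)\otimes\tau\longrightarrow\cM\longrightarrow0
\]
is exact. The form $\ell$ is negative on the weights of the fibre of $\cR$ at
$\C e_3$. Thus $\cR\otimes\cL$ is filtered by bundles $\cV_\mu$ with
$\ell(\mu)<\ell(a,b,-c)$. By \eqref{eq:roots}, no $K$-type of
$H^0(\cR\otimes\cL)$ occurs in $D$. The action map $\pfr\otimes\tau\to D$
therefore kills this space, and $\Sym(\pfr)\otimes\tau\to\gr D$ factors through
$\cM$.
\end{proof}

\begin{corollary}\label{cor:signs}
The highest weight $\mu$ of every $K$-type of $D$ or $\overline D$ satisfies
$\mu_1>0>\mu_3$.
\end{corollary}

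\begin{proof}
By duality it suffices to treat $D$. The list \eqref{eq:roots} gives
$\mu_3\leq-c$. In \eqref{eq:sections}, the types in the first tensor factor have
second coordinate at least $b$. Pieri's rule for $\Sym^qV^*$ then gives
$\mu_1\geq b$.
\end{proof}

\section{The linear sections}\label{sec:sections}

We divide $\cM$ by noncompact directions of $H$, first for real and then for
imaginary $F$. In each case we need only one isotypic part of the quotient.

\subsection{The real case}

The vector $f$ in Theorem~\ref{thm:test} is not killed by $P_1^\pm$, but it is
an eigenvector for their product. Accordingly, let
\[
       J=(P_1^+P_1^-,\ P_2^\pm,\ P_3^\pm)\subset\Sym(\pfr).
\]

\begin{proposition}[The section for real $F$]\label{prop:real}
The subspace of weight $(\kappa,0,0)$ in $\cM/J\cM$ is concentrated in degree
zero.
\end{proposition}

\begin{proof}
The quotient is the part \eqref{eq:degrees} of the ring obtained from
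$\mathcal A$ by imposing
\[
 z_{11}x_1y_1=0,\qquad z_{22}=z_{33}=0,\qquad x_2y_2=x_3y_3=0 .
\]
In this ring the relation $zx=0$ reads
\begin{equation}\label{eq:zx}
 \begin{gathered}
 z_{11}x_1+z_{12}x_2+z_{13}x_3=0,\\
 z_{12}x_1+z_{23}x_3=0,\qquad z_{13}x_1+z_{23}x_2=0 .
 \end{gathered}
\end{equation}
Multiplying these three equations by $x_1,x_2,x_3$ respectively gives
\begin{equation}\label{eq:four}
 \tfrac12z_{11}x_1^2=z_{23}x_2x_3=-z_{12}x_1x_2=-z_{13}x_1x_3 .
\end{equation}
The first expression is killed by $y_1$, and the second by $y_2$ and $y_3$.
Hence every $y_i$ kills all four monomials in \eqref{eq:four}.

Consider a monomial $x^\alpha y^\beta u^\gamma z^\nu$ of weight $(\kappa,0,0)$,
not involving $z_{22}$ or $z_{33}$. Taking into account the twist by
$(\det V)^b$, the weight condition is
\begin{equation}\label{eq:weights}
\begin{aligned}
 \alpha_1+\beta_1&=b-\kappa+\gamma_1+2\nu_{11}+\nu_{12}+\nu_{13},\\
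 \alpha_2+\beta_2&=b+\gamma_2+\nu_{12}+\nu_{23},\\
 \alpha_3+\beta_3&=b+\gamma_3+\nu_{13}+\nu_{23}.
\end{aligned}
\end{equation}
Since $3b-\kappa+m=d$, the sum of these equations is
$|\alpha|+|\beta|=d+2|\nu|$. With \eqref{eq:degrees} this gives
$|\beta|=|\nu|$. We must show that the monomial vanishes if $|\beta|>0$.

\emph{The case $\beta_2=\beta_3=0$.}
Here $\beta_1=|\nu|>0$ and $\alpha_2,\alpha_3\geq b$. If $\nu_{23}>0$, the
monomial is divisible by $y_1z_{23}x_2x_3=0$. If $\nu_{23}=0$, then some
$\nu_{1i}$ is positive, and
\[
              \alpha_1=b-\kappa+\gamma_1+\nu_{11}\geq2
\]
by \eqref{eq:weights} and \eqref{eq:numerics}. The monomial is then divisible by
$y_1z_{1i}x_1x_i=0$.

\emph{The case $\beta_2>0$.}
We may assume $\alpha_2=0$, so that $\beta_2\geq b+\nu_{12}+\nu_{23}$. The
equality $|\beta|=|\nu|$ gives
\[
                     \nu_{11}+\nu_{13}\geq b+\beta_1 .
\]
The first line of \eqref{eq:weights} now yields $\alpha_1\geq2$. If
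$\nu_{11}>0$, the monomial is divisible by $y_2z_{11}x_1^2=0$. Otherwise
$\nu_{13}>0$, and it is divisible by $y_2z_{13}x_1$. By \eqref{eq:zx} this equals
$-z_{23}x_2y_2=0$.

The case $\beta_3>0$ follows by interchanging the indices $2$ and $3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:test}]
Put $\varphi(v)=B(v,f)$. This functional vanishes on all weight spaces of $D$
except that of weight $(\kappa,0,0)$. It kills $P_2^\pm D$ and $P_3^\pm D$. Since
$I$ has an infinitesimal character, $P_1^-P_1^+f$ is a multiple of $f$. Hence
$\varphi(P_1^+P_1^-v)$ is a multiple of $\varphi(v)$.

Suppose that $\varphi$ vanishes on $\tau_\kappa$, and so on $D_0=\tau$. Let
$r\geq1$, and let $v\in D_r$ have weight $(\kappa,0,0)$.
Propositions~\ref{prop:graded} and~\ref{prop:real} give
\[
 v\in P_1^+P_1^-D_{r-2}+\sum_{i=2,3}\bigl(P_i^+D_{r-1}+P_i^-D_{r-1}\bigr)
       +D_{r-1}.
\]
By induction on $r$ we find $\varphi=0$. As $f$ generates $I$, it follows that
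$B=0$.

Finally, the line $L_0=\C(e_1+e_2+e_3)$ has a dense $T_\C$-orbit in $\PP$. A
section of $\cL$ of given weight is therefore determined by its value at $L_0$.
Since $\cL$ has rank $m+1$, we obtain
\begin{equation}\label{eq:upper}
                        \dim\tau_\kappa\leq m+1 .\qedhere
\end{equation}
\end{proof}

\subsection{The imaginary case}

If $F$ is imaginary, the derived group of $H(\R)$ is
$\SL_2(\R)\times\SL_2(\C)$. We arrange that it meets $K$ in
$\mathrm U(1)\times\SU(2)$, acting on $\C e_1\oplus V'$, where
$V'=\C e_2\oplus\C e_3$. The noncompact part $\pfr'$ of the second factor is a
three-dimensional $\SU(2)$-submodule of $\Sym^2V'\oplus\Sym^2V'^*$. It is stable
under complex conjugation, which interchanges the two summands. Hence it is the
graph of an isomorphism between them.

\begin{proposition}[The section for imaginary $F$]\label{prop:imaginary}
All $\mathrm U(1)$-weights of $(\cM/\pfr'\cM)^{\SU(2)}$ are negative.
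Consequently, if $I$ is generated by a vector of weight zero, there is no
nonzero $\SL_2(\R)\times\SL_2(\C)$-invariant bilinear form on $D\times I$.
\end{proposition}

\begin{proof}
Write $x'=(x_2,x_3)$, and similarly $y'$ and $u'$. Put $z'=(z_{12},z_{13})$, and
let $z''$ be the lower right $2\times2$ block of $z$. Modulo $\pfr'$, the block
$z''$ is an equivariant bilinear expression in $x'$ and $y'$. The relations of
$\mathcal A$ are
\begin{equation}\label{eq:complex}
 u'\cdot x'=-u_1x_1,\qquad z'\cdot x'=-z_{11}x_1,\qquad x_1z'=-z''x' .
\end{equation}
They give $z_{11}x_1^2=x'\cdot z''x'$. The right side is an $\SU(2)$-invariant of
degree three in $x'$ and degree one in $y'$. Hence $z_{11}x_1^2=0$.

By the first fundamental theorem for $\SL_2$, the invariants are spanned by
monomials in $x_1,y_1,u_1,z_{11}$ and the pairings of two distinct vectors among
$x',y',u',z'$. We show, by induction on the degree in $z'$, that every such
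monomial is zero or has negative weight. The first two relations in
\eqref{eq:complex} remove the pairings of $x'$ with $u'$ and $z'$. After this,
$x'$ occurs only paired with $y'$, so \eqref{eq:degrees} shows that the monomial
is divisible by $x_1^d$. If it contains $z_{11}$, it vanishes. If it contains
$z'$, the third relation lowers the degree in $z'$. If it contains neither, its
weight is at most $b+m-d=m-c<0$.

For the last assertion, let $f$ be the generator and $B$ an invariant form. The
functional $B(\cdot,f)$ is invariant under $\mathrm U(1)\times\SU(2)$ and kills
$\pfr'D$. By the first assertion, every invariant vector in $D_r$ lies in
$\pfr'D_{r-1}+D_{r-1}$, for all $r\geq0$. Thus $B(\cdot,f)=0$ by induction, and
$B=0$.
\end{proof}

\section{The cohomological vector}\label{sec:vector}

The regulator sees only those vectors of $D$ which arise by restricting a
$(\g,K)$-cocycle to $\h$. We write the cocycle as a product of sections on
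$\PP$, and show that these vectors exhaust $\tau_\kappa$.

\subsection{The cocycle}

The coinvariants of $W$ under the nilradicals of the $\qfr_L$ form the bundle
$\cV_{(\lambda_2,\lambda_3,-\lambda_1)}$. Also $\det\cN=\cV_{(2,2,-4)}$. The
tensor product of these two bundles is $\cL$. The natural projections give
$K$-maps
\[
 \rho:W\longrightarrow H^0(\cV_{(\lambda_2,\lambda_3,-\lambda_1)}),\qquad
 \delta:\Lambda^6\pfr\longrightarrow H^0(\det\cN).
\]
Define
\[
 \eta:\Lambda^6\pfr\otimes W\longrightarrow\tau\subset D,\qquad
 \eta(\zeta\otimes v)=\delta(\zeta)\rho(v).
\]
This map is nonzero. The space $\Hom_K(\Lambda^6\pfr\otimes W,D)$ is
one-dimensional and equals $H^6(\g,K;D\otimes W^*)$
\cite[II.3.1 and II.5.3]{BW}. Thus $\eta$ is a cocycle, and spans this cohomology
group. The two summands of $\cN$ have rank three, so $\delta$ is supported in
bidegree $(3,3)$. The map $\rho$ is supported on the subspace of $W$ where the
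centre of $K$ acts with weight $\kappa$.

\subsection{Restriction to \texorpdfstring{$H$}{H}}

Let $j$ satisfy \eqref{eq:range} and put $k=2j$. Let $\Sym^k$ be the
$(k+1)$-dimensional irreducible representation of the first factor of $\h$, with
a basis of weight vectors $s_w$, where $w$ is even and $|w|\leq k$. Note that
$|\kappa|\leq k$. Let $\zeta_H$ span $\Lambda^6\pfr_H$.

\begin{lemma}[The restricted cocycle]\label{lem:vector}
For $\phi\in\Hom_\h(\Sym^k,W)$ we have $\eta(\zeta_H\otimes\phi(s_w))=0$ unless
$w=\kappa$. The map
\[
 \Hom_\h(\Sym^k,W)\longrightarrow\tau_\kappa,\qquad
 \phi\longmapsto v_\phi=\eta(\zeta_H\otimes\phi(s_\kappa)),
\]
is an isomorphism.
\end{lemma}

\begin{proof}
The centre of $K$ acts on $\phi(s_w)$ with weight $w$. This proves the first
assertion, since $\rho(\phi(s_w))=0$ for $w\neq\kappa$.

The map $\pfr_H\to\cN$ is an isomorphism at $L_0$. Indeed, the images of
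$e_1,e_2,e_3$ in $V/L_0$ are pairwise independent, so their squares form a basis
of $\Sym^2(V/L_0)$. On the second summand the map is diagonal, with entries
$2x_1,2x_2,2x_3$. Thus $\delta(\zeta_H)\neq0$. Since the $T_\C$-orbit of $L_0$ is
open, we also get
\[
                         \h+\qfr_{L_0}=\g .
\]

Suppose that $v_\phi=0$. Then $\rho$ kills all of $\phi(\Sym^k)$. Let
$\mathfrak u$ be the nilradical of $\qfr_{L_0}$. The annihilator of
$\phi(\Sym^k)$ in $W^*$ is $\h$-stable and contains $(W^*)^{\mathfrak u}$. Since
$U(\g)=U(\h)U(\qfr_{L_0})$, it is all of $W^*$. Hence $\phi=0$, and our map is
injective.

It remains to count dimensions. The representations of $\Sp_4$ with a vector
fixed by $\SL_2\times\SL_2$ have highest weight $(\mu,\mu)$, and the vector is
unique up to a scalar. By the branching rule from $\Sp_6$ to $\SL_2\times\Sp_4$
\cite{WY}, such a representation occurs in $W$ exactly when
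$\lambda_3\leq\mu\leq\lambda_2$. Its multiplicity space is then
$\Sym^{\lambda_1-\lambda_2}\otimes\Sym^{\lambda_3}$. By the Clebsch--Gordan rule,
this space contains $\Sym^{2j}$, once, exactly when \eqref{eq:range} holds. So
$\Hom_\h(\Sym^k,W)$ has dimension $m+1$, and \eqref{eq:upper} completes the
proof.
\end{proof}

Let $I(s)$ be the module of $\mathrm{SO}(2)$-finite functions on $\GL_2(\R)$
which transform by $|g_{11}/g_{22}|^s$ under left translation by upper
triangular $g$. It has a basis of vectors $f_w$ of even weight $w$. Up to
normalization,
\[
                  P_1^\pm f_w=(s\pm w/2)f_{w\pm2}.
\]
Hence $I(1+j)$ is generated by any $f_w$ with $|w|\leq2j$.
Theorem~\ref{thm:test} and Lemma~\ref{lem:vector} give the following.

\begin{corollary}\label{cor:local}
Let $j$ satisfy \eqref{eq:range}. For every nonzero $\SL_2(\R)^3$-invariant
bilinear form $B$ on $D\times I(1+j)$ there is a $\phi$ with
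$B(v_\phi,f_{-\kappa})\neq0$.
\end{corollary}

\section{The Pollack--Shah integral}\label{sec:integral}

We now produce a nonzero form $B$ from a global integral. In this section $\pi$
is tempered, and $F$ may be real or imaginary.

\subsection{The integral}

For a Schwartz--Bruhat function $\Phi$ on $\A^2$, put
\[
 f(h,\Phi,s)=|\det h|^s\int_{\A^\times}\Phi((0,r)h)\,|r|^{2s}\,d^\times r ,
\]
and let $E(h,\Phi,s)$ be the associated Eisenstein series on $\GL_2$. It
satisfies $E(h,\Phi,s)=E(h,\widehat\Phi,1-s)$, where $\widehat\Phi$ is the
symplectic Fourier transform. Its only possible poles are at $s=0$ and $s=1$.
The first is absent if $\Phi(0)=0$, and the second if $\widehat\Phi(0)=0$. Let
$Z$ be the centre of $G$ and $[H]=H(\Q)Z(\A)\backslash H(\A)$. For $\Psi\in\pi$,
put
\[
       \cI(\Phi,\Psi,s)=\int_{[H]}E(h_1,\Phi,s)\Psi(h)\,dh .
\]

Let $U$ be the unipotent radical of the stabilizer of a line and a Lagrangian
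containing it, chosen to contain a maximal unipotent subgroup $U_H$ of $H$. The
algebra $F$ determines a character $\chi$ of $U(\Q)\backslash U(\A)$, trivial on
$U_H(\A)$. The $(U,\chi)$-coefficient $\Psi_\chi$ is the Fourier coefficient of
type $(4,2)$ attached to $F$. By \cite{PS}, for large $\operatorname{Re}s$,
\[
 \cI(\Phi,\Psi,s)=\int_{U_H(\A)Z(\A)\backslash H(\A)}
                   f(h_1,\Phi,s)\Psi_\chi(h)\,dh .
\]
For a $(U,\chi)$-equivariant functional $\Lambda$ on a local component of $\pi$,
the same formula defines a local integral, with $\Lambda(hv)$ in place of
$\Psi_\chi(h)$. We use three facts. The first two are proved in \cite{PS}, and
the third is \cite[Proposition~12.1]{GG}; see also \cite[\S5]{BCLR}.

\begin{enumerate}
\item[(i)] For almost all $p$, the unramified data $(\Phi_p^0,v^0)$ give
\[
 \cI_p(\Lambda,\Phi_p^0,v^0,s)=\Lambda(v^0)L(s,\pi_p,\Spin)
 \quad\text{for all }\Lambda .
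\]
\item[(ii)] For every $p$ and $v_0\in\pi_p$ there are $v$ and $\Phi_p$, with
$\Phi_p(0)=0$, such that $\cI_p(\Lambda,\Phi_p,v,s)=\Lambda(v_0)$ for all
$\Lambda$.
\item[(iii)] For a nonzero continuous $\Lambda$, the archimedean integral
continues meromorphically. At any given point it does not vanish for some choice
of smooth data.
\end{enumerate}

The condition $\Phi_p(0)=0$ will matter, so we recall the construction in~(ii).
Write $U=U_1U_2$, where $U_1$ is the Klingen unipotent radical and $U_2$ is the
Siegel unipotent radical of $\Sp_4$. Let $H'\subset H$ consist of the elements
with $h_1=\operatorname{diag}(*,1)$. It normalizes $U_1$. The stabilizer of
$\chi|_{U_1}$ in $H'$ is the product of $U_H\cap H'$ and a one-dimensional torus,
which scales $\chi|_{U_2}$. Convolve $v_0$ with suitable functions, first on
$U_2$ and then on $U_1$. For the resulting $v$, the function $\Lambda(hv)$ on
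$H'$ is $\Lambda(v_0)$ times the characteristic function of $(U_H\cap H')K'$,
where $K'$ is a small compact open neighbourhood of $1$. Now take $\Phi_p$ to be
a multiple of the characteristic function of a small neighbourhood of $(0,1)$.

\subsection{The invariant form}

Let $j\geq0$. Call a Schwartz--Bruhat function $\Phi_f$ on $\A_f^2$
\emph{admissible} if it is invariant under $\widehat{\mathbb Z}^\times$ and, when
$j=0$, satisfies $\widehat\Phi_f(0)=0$. For admissible $\Phi_f$, the Eisenstein
series is regular at $s=1+j$ for every choice of the real section. Its value
there depends only on the image $f\in I(1+j)$ of $\Phi_\infty$. Denote this value
by $E(f\otimes\Phi_f)$. For $\Psi_f\in\pi_f$ we obtain a bilinear form on
$D\times I(1+j)$,
\begin{equation}\label{eq:B}
 B(v,f)=\int_{[H]}E(f\otimes\Phi_f)(h_1)\,(v\otimes\Psi_f)(h)\,dh .
\end{equation}
It is invariant under the derived group of $H(\R)$.

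\begin{proposition}[The global form]\label{prop:form}
Suppose that $\pi$ has a nonzero coefficient of type $(4,2)$ attached to $F$. If
$j=0$, suppose that $L^\Sigma(s,\pi,\Spin)$ is holomorphic and nonzero at $s=1$.
Then \eqref{eq:B} is nonzero for some $\Psi_f$ and some admissible $\Phi_f$.
\end{proposition}

\begin{proof}
Start with a pure tensor whose coefficient is nonzero at $1$. Apply (i) outside
$\Sigma$ and (ii) at the primes in $\Sigma$. We obtain data for which
\[
 \cI(\Phi,\Psi,s)=\cI_\infty(\Lambda,\Phi_\infty,\Psi_\infty,s)\,
                  L^\Sigma(s,\pi,\Spin),\qquad\Lambda\neq0 .
\]
For $j>0$ the Euler product converges absolutely at $s=1+j$, because $\pi$ is
tempered. So in all cases (iii) allows us to assume that $\cI(\Phi,\Psi,s)$ has
order at most zero at $s=1+j$. For $j>0$ it is holomorphic there, and therefore
nonzero.

For $j=0$ we must also arrange $\widehat\Phi_f(0)=0$. A semisimple element of
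$\Spin_7(\C)$ has the eigenvalue $1$ in the spin representation exactly when it
is conjugate into $G_2(\C)$. If almost all Satake parameters of the tempered
representation $\pi$ had this property, then $L^\Sigma(s,\pi,\Spin)$ would have
a pole at $s=1$; see \cite[\S1]{GS}. Hence there is a prime $q\notin\Sigma$ with
\[
                    L(s,\pi_q,\Spin)^{-1}\big|_{s=0}\neq0 .
\]
By the functional equation, $\cI(\widehat\Phi,\Psi,s)$ has order at most zero at
$s=0$. Its data at $q$ are unramified. Replacing them by those of (ii), we get
$\Phi'$ and $\Psi'$ with $\Phi'_f(0)=0$ and
\[
 \cI(\Phi',\Psi',s)=L(s,\pi_q,\Spin)^{-1}\,\cI(\widehat\Phi,\Psi,s).
\]
The left side is holomorphic at $s=0$, and the right side has order at most zero
there. Thus $\cI(\widehat{\Phi'},\Psi',1)=\cI(\Phi',\Psi',0)\neq0$, and
$\widehat{\Phi'}$ has the required property.

Averaging the finite component over $\widehat{\mathbb Z}^\times$ does not change
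the integral. The integral is continuous in the real components of the data, so
we may take these to be finite under the maximal compact subgroups. This gives a
nonzero form on $(D\oplus\overline D)\times I(1+j)$. It is invariant under an
element of $H(\R)$ of negative similitude, so it is nonzero on $D\times I(1+j)$.
\end{proof}

\subsection{The Fourier coefficient}

We prove that the coefficient exists by means of the classical theta
correspondence. Proposition~\ref{prop:imaginary} then shows that $F$ is real.

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Let $\sigma$ be an irreducible cuspidal representation of $\Sp_6(\A)$ in the
restriction of $\pi$. It is shown in \cite{BCLR} (see Remark~1.6(2) there) that
$\pi$ has a coefficient of type $(4,2)$ if no such $\sigma$ has a cuspidal theta
lift to the split $\mathrm{SO}_{12}$. By the tower property \cite{Ra}, it
suffices to show that $\sigma$ has a nonzero lift to the split $\mathrm O_{2r}$
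for some $r\leq5$.

Assume that the lifts vanish for $r\leq4$. We apply \cite[Theorem~1.3]{GQT},
which says the following in this situation. Suppose that the standard
$L$-function of $\sigma$ is holomorphic and nonzero at $s=2$, and that every
$\sigma_v$ has a nonzero lift to the split $\mathrm O_{10}$. Then $\sigma$ has a
nonzero global lift to the orthogonal group of a ten-dimensional quadratic space
which is split at all primes. The condition on the $L$-function holds because
$\sigma$ is tempered.

\emph{The finite places.}
The first occurrence dimensions of $\sigma_p$ in the two Witt towers of trivial
discriminant add up to $16$ \cite{SZ}. So it suffices to show that $\sigma_p$ is
not a quotient of the Weil representation for the anisotropic $\mathrm O_4$.
Suppose that it is, and let $N_0$ be the centre of $U_1$. In the Schr\"odinger
model, anisotropy shows that the $N_0$-coinvariants of the Weil representation
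are given by setting the first vector variable equal to zero. On them $U_1$ acts
trivially, and the factor $\GL_1$ of the Klingen Levi subgroup acts by
$|\cdot|^2$. Hence $\sigma_p$ is not generic. If $(\sigma_p)_{N_0}\neq0$, its
normalized Jacquet module has the exponent $|\cdot|^{-1}$, contrary to
temperedness. Thus $(\sigma_p)_{N_0}=0$. Since $N_0$ lies in the unipotent
radical of every proper standard parabolic subgroup, $\sigma_p$ is supercuspidal.
This is excluded by hypothesis.

\emph{The real place.}
The Harish--Chandra parameters of $D$ and $\overline D$ have two entries of one
sign and one of the other. Both representations therefore lift to
$\mathrm O(4,4)$ \cite[Theorem~15]{Pa}, and so to $\mathrm O(5,5)$.

The theorem of \cite{GQT} now provides a quadratic space. By the product formula
its signature is $(5,5)$, $(9,1)$ or $(1,9)$. A representation which lifts to
$\mathrm O(9,1)$ or $\mathrm O(1,9)$ contains a $K$-type of the joint harmonics
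\cite{Ho}. For these signatures, the entries of the highest weight of such a type
are all at least $3$ or all at most $-3$. Corollary~\ref{cor:signs} excludes both
cases. The space is therefore split, and the coefficient exists.

Finally, suppose that a nonzero coefficient is attached to an imaginary $F$.
Proposition~\ref{prop:form}, with $j=1$, gives a nonzero invariant form on
$D\times I(2)$. Since $f_0$ generates $I(2)$, this contradicts
Proposition~\ref{prop:imaginary}.
\end{proof}

\section{Eisenstein classes and the regulator}\label{sec:regulator}

We identify $B(v_\phi,f_{-\kappa})$ with the regulator of a motivic class. From
now on $F$ is real, $j$ satisfies \eqref{eq:range}, and $k=2j$. For trivial $W$
the resulting formula is \cite[Theorem~1.3]{BCLR}.

\subsection{The pairing}

Let $Y$ be the Siegel sixfold over $\Q$ of a sufficiently divisible principal
level. Let $A\to Y$ be the universal abelian scheme, so that $X=A^n$, and let
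$R^i$ be the local system of $i$-th cohomology groups of its fibres. Weyl's
construction realizes the local system of $W$ as a summand of
$(R^1)^{\otimes n}$. Poincar\'e duality on the fibres then realizes $W^*$ in
$(R^5)^{\otimes n}$. We suppress Tate twists, which contribute only powers of
$2\pi i$ and of the absolute value of the similitude.

For $\Psi_f\in\pi_f$, the cocycle $\eta$ and the inclusion
$D\otimes\Psi_f\subset\pi$ define a closed $W^*$-valued $6$-form on $Y(\C)$.
Represent flat sections by forms with constant coefficients in the real
coordinates of the fibres. This gives a closed form $\omega(\Psi_f)$ of degree
$6+5n$ on $X(\C)$. By the description of the supports of $\delta$ and $\rho$, it
has pure type, complementary to
\begin{equation}\label{eq:type}
       \Bigl(3+\frac{n\pm\kappa}2,\ 3+\frac{n\mp\kappa}2\Bigr).
\end{equation}
Both entries are less than $t$, because $|\kappa|\leq2j$.

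The form $\omega(\Psi_f)$ is rapidly decreasing, in the sense of \cite{BCLR}, on
a smooth toroidal compactification of $X$ \cite[Chapter~VI]{FC}. Indeed, the
boundary coordinates $q_i$ are exponentials of linear forms in the period matrix
$\Omega$ and the fibre coordinates, and
$\bigl|\log|q_i|\bigr|=O(\|\operatorname{Im}\Omega\|)$. In a logarithmic frame,
the coefficients of the form and their logarithmic derivatives are sums of cusp
forms multiplied by functions of polynomial growth in
$\|\operatorname{Im}\Omega\|$.

We use \cite[Theorem~1.1 and Corollary~1.2]{BCLR}, which hold for any smooth
variety with a normal crossing compactification. They compute Deligne cohomology
by slowly increasing forms, or by tempered currents, and proper push-forward is
push-forward of currents. A class in $H^{n+7}_\cD(X(\C),\R(t))$ is represented by
a pair $(\theta_1,\theta_0)$ of tempered currents of degrees $n+7$ and $n+6$. Here
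$\theta_1$ is closed and lies in the Hodge filtration $F^t$, and $d\theta_0$ is
its projection to $\R(t-1)$. The current $\theta_0$ is determined up to exact
currents and $F^t+\overline F{}^t$. By \eqref{eq:type}, the pairing
\[
 \langle(\theta_1,\theta_0),\omega(\Psi_f)\rangle=\theta_0(\omega(\Psi_f))
\]
is well defined. We extend it $\C$-linearly.

\subsection{The classes}

Let $\mathcal E$ be the universal elliptic curve over a modular curve. For
admissible $\Phi_f$, Beilinson's Eisenstein symbol gives a class
\[
 \mathrm{Eis}(\Phi_f)\in H^{k+1}_{\mot}(\mathcal E^k,\Q(k+1))\otimes\C .
\]
Its regulator is represented by a pair $(\theta_1,\theta_0)$ of slowly increasing
forms. The form $\theta_1$ is a holomorphic Eisenstein series of weight $k+2$.
The restriction of $\theta_0$ to the fibres is the section
\begin{equation}\label{eq:g}
 g(\Phi_f)=\sum_{|w|\leq k}E(f_{-w}\otimes\Phi_f)\otimes s_w
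\end{equation}
of the local system of $\Sym^k$, for a suitable normalization of the basis $s_w$.
See \cite{Be2,De,Ki}. For $k=0$ the class is a modular unit, and \eqref{eq:g} is
Kronecker's limit formula.

Let $\iota:Y_H\to Y$ be the finite map from the Shimura threefold of $H$, at a
level fixing $\Phi_f$, and put $X_H=X\times_YY_H$. Over $Y_H$, the abelian scheme
$A$ is isogenous to the product of $\mathcal E$ and an abelian surface with
multiplication by $F$.

Let $\mathrm{Std}$ be the standard representation of $\Sp_6$. By the first
fundamental theorem for $\SL_2$, every $\h$-map
$\Sym^k\to\mathrm{Std}^{\otimes n}$ is a linear combination of maps of the
following form: place the vector in $k$ of the slots, and fill the others with
$(n-k)/2$ invariant tensors of degree two. These invariant tensors are spanned by
the fibrewise Chern classes of line bundles on $A^2$ over $Y_H$. Namely, one
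pulls back the Poincar\'e bundle by the polarization composed with elements of
$\Q\times F$.

Given $\phi\in\Hom_\h(\Sym^k,W)$, write it as such a combination. For each term,
pull back $\mathrm{Eis}(\Phi_f)$ by the corresponding projection
$X_H\to\mathcal E^k$, and multiply by the Chern classes of the corresponding line
bundles. The resulting combination lies in
$H^{n+1}_{\mot}(X_H,\Q(t-3))\otimes\C$. Its push-forward is a class
\[
        \xi(\phi,\Phi_f)\in H^{n+7}_{\mot}(X,\Q(t))\otimes\C .
\]

\begin{proposition}[The regulator formula]\label{prop:formula}
Let $B$ be the form \eqref{eq:B} attached to $\Psi_f$ and $\Phi_f$. Then
\[
 \langle r_\cD(\xi(\phi,\Phi_f)),\omega(\Psi_f)\rangle
                   =C\cdot B(v_\phi,f_{-\kappa}),
\]
where $C\neq0$ depends only on the weights, the level and the normalizations.
\end{proposition}

\begin{proof}
Extend the line bundles to a smooth compactification of $X_H$ and choose smooth
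metrics. Multiplication by a Chern class is then the wedge product with a Chern
form. So the regulator of the class on $X_H$ is represented by slowly increasing
forms $(\theta_1,\theta_0)$, and the restriction of $\theta_0$ to each fibre is
closed with cohomology class $\phi(g(\Phi_f))$. After push-forward, the pairing is
the absolutely convergent integral of $\theta_0\wedge\omega(\Psi_f)$ over
$X_H(\C)$.

On $X_H(\C)$, the form $\omega(\Psi_f)$ already has top degree along the base
$Y_H(\C)$. Only the restriction of $\theta_0$ to the fibres contributes.
Integrating along the fibres, we obtain the integral over $Y_H(\C)$ of the
$W^*$-valued $6$-form contracted with $\phi(g(\Phi_f))$. The tangent space of
$Y_H(\C)$ is $\pfr_H$. By \eqref{eq:g}, the integral is therefore a nonzero
constant times
\[
 \sum_{|w|\leq k}\int_{[H]}E(f_{-w}\otimes\Phi_f)(h_1)\,
     \bigl(\eta(\zeta_H\otimes\phi(s_w))\otimes\Psi_f\bigr)(h)\,dh .
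\]
By Lemma~\ref{lem:vector}, only the term $w=\kappa$ survives. That term is
$B(v_\phi,f_{-\kappa})$.
\end{proof}

\subsection{Non-vanishing and surjectivity}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2) and (3)]
By part~(1), $\pi$ has a nonzero coefficient attached to a real $F$.
Proposition~\ref{prop:form} gives $\Psi_f$ and an admissible $\Phi_f$ with
$B\neq0$. Corollary~\ref{cor:local} gives a $\phi$ with
$B(v_\phi,f_{-\kappa})\neq0$. By Proposition~\ref{prop:formula}, the regulator of
$\xi(\phi,\Phi_f)$ pairs nontrivially with $\omega(\Psi_f)$. This class is a
complex linear combination of rational classes constructed in the same way, and
one of them has nonzero pairing. This proves~(2).

Now suppose that some $\pi_p$ is a twist of the Steinberg representation. By
\cite{KS} and \cite[\S2]{CLR}, the $\pi_f$-part of the cohomology of $Y$ with
coefficients in $W$ is a direct summand, cuspidal and concentrated in degree six.
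Moreover, each of the four discrete series with the infinitesimal character of
$W$ contributes once. The multiplicity space $M$ thus has dimension eight.
Normalized to have weight zero, it has Hodge types $(\pm w_i,\mp w_i)$ for
$0\leq i\leq3$. Complex conjugation interchanges the two $\Sp_6(\R)$-constituents
of each discrete series, so its eigenspaces on $M$ have dimension four. The
multiplicity of $\pi_f$ in real Deligne cohomology is therefore
\[
                     4-\dim F^{1+j}M=4-3=1,
\]
by \eqref{eq:range}. The pairing with $\omega(\Psi_f)$ factors through this
summand, because $\pi_f$ is self-dual. The image of the complexified regulator in
the summand is a $G(\A_f)$-submodule, and it is nonzero by~(2). Since $\pi_f$ is
irreducible, the image is the whole summand.
\end{proof}

\end{document}
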